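\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\title[Euler-Poisson-alignment with arbitrary protocols]{Critical thresholds for the Euler-Poisson-alignment system with arbitrary communication protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\dd{\mathrm{d}}
\def\pa{\partial}
\def\cb{\bar c}
\def\nb{\bar\nu}
\def\pb{\bar\psi}
\def\eps{\varepsilon}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We consider the 1D repulsive Euler-Poisson-alignment system on the torus. Outside the strong alignment regime, the known subcritical regions require admissible conditions, which limit the oscillation of both the communication protocol $\psi$ and the background $c$. We show that no restriction on the oscillation of $\psi$ is needed, and we identify the restriction on $c$.

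For a constant background we give explicit thresholds for every protocol bounded above and below. The gap between them is proportional to an entropy-based measure of the data. For time-dependent backgrounds close to a constant in mean square, we find the optimal admissible condition and the optimal subcritical region, up to borderline cases. Both depend on $\psi$ only through its mean. For stationary backgrounds of any amplitude, no admissible condition is needed, and we determine the threshold in the low energy limit. Finally, for a constant background and a continuous positive protocol, we prove that a sharp pointwise threshold exists only if the protocol is constant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}
This paper concerns the pressureless \emph{Euler-Poisson-alignment} (EPA) system on $\T=\R/\mathbb Z$:
\begin{equation}\label{eq:EPA}
\begin{cases}
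\pa_t\rho+\pa_x(\rho u)=0,\\
\pa_tu+u\pa_xu=-k\pa_x\phi+\displaystyle\int_\T\psi(x-y)\big(u(y)-u(x)\big)\rho(y)\,\dd y,\\
-\pa_x^2\phi=\rho-c,
\end{cases}
\end{equation}
with initial data $(\rho_0,u_0)$. The unknowns are the density $\rho$ and the velocity $u$. The background $c=c(x,t)$, the even communication protocol $\psi\ge0$ and the constant $k>0$ are given. We ask which data produce global smooth solutions.

\subsection{The Euler-Poisson equations}
For $\psi\equiv0$ and constant $c$, Engelberg, Liu and Tadmor \cite{ELT} found a sharp \emph{critical threshold}: the solution is global exactly when $(\pa_xu_0,\rho_0)$ takes all its values in an explicit region of the plane. Bhatnagar and Liu \cite{BL} obtained the sharp threshold in the presence of linear damping.

Choi, Kim, Koo and Tadmor \cite{CKKT} treated variable backgrounds with linear damping. Their subcritical region requires a \emph{closing condition} on $\sup c$ and $\inf c$, and they gave numerical evidence that resonance makes such a condition necessary. Large-time behavior is studied in \cite{CKKT2}. Rozanova \cite{Roz} showed that on the line, without damping, a nonconstant stationary background leads to blowup of arbitrarily small perturbations. She also outlined why linear damping restores regularity for small data.

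\subsection{The Euler-alignment system}
For $k=0$ and bounded $\psi$, thresholds were obtained in \cite{TT}, and the sharp condition $\pa_xu_0+\psi*\rho_0\ge0$ in \cite{CCTT}. Strongly singular protocols give global regularity for all smooth data away from vacuum \cite{DKRT,ST}, even with a Poisson force \cite{KT}. In several dimensions, blowup criteria were recently derived in \cite{CT} by treating the nonlocality as a perturbation.

\subsection{The Euler-Poisson-alignment system}
Bhatnagar, Liu and Tan \cite{BLT} constructed subcritical and supercritical regions for \eqref{eq:EPA} with constant $c>0$. Luan, Tan and Wu \cite{LTW} extended the construction to variable $c$, and theirs is the closest work to ours. Both papers regard $\psi*\rho$ as an unknown function of time with values in a fixed interval. This has two costs. First, unless the alignment is strong, the subcritical region exists only under \emph{admissible conditions}. For example, for constant $c$ and in the limit of weak alignment, they require
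\[
\frac{\sup\psi}{\inf\psi}<\frac{4+\pi}{4-\pi}\approx8.3 .
\]
Second, a gap of fixed size separates the two regions.

One would like a sharp pointwise threshold with no admissible condition. We prove that this fails in general, for two independent reasons, and we establish the following substitutes.
\begin{itemize}
\item For constant $c$, there are explicit thresholds with no admissible condition (Theorem \ref{thm:const}). Their gap vanishes with the entropy of the data, and it cannot be closed by any pointwise condition (Theorem \ref{thm:nosharp}).
\item For time-dependent $c$, a condition is necessary, namely the closing condition of \cite{CKKT} at the mean damping rate. Its strict form is sufficient, for every $\psi$ bounded above and below, when $c$ is near a constant in mean square (Theorem \ref{thm:time}).
\item For stationary $c$, and for slowly varying $c$ that stays away from constants, any amplitude and any nonzero integrable protocol are allowed (Theorem \ref{thm:large}).
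\end{itemize}

The main observation is that, in Lagrangian variables, the equations for $1/\rho$ and $(\pa_xu+\psi*\rho)/\rho$ describe identical harmonic oscillators coupled by a symmetric consensus operator. The resulting entropy controls the fluctuation of $\psi*\rho$. Similar variables appear in \cite{DKRT,ST,KT}, and the entropy is akin to those of \cite{BD,CDS}. The cross terms in our Lyapunov functions are the standard device of hypocoercivity; see \cite{CKKT2} for a related use.

\subsection{Outline of the paper}
Section \ref{sec:results} states the results. Section \ref{sec:entropy} constructs the entropy and an energy functional, and Section \ref{sec:proof} proves the theorems. Three ODE lemmas used there are proved, independently of the rest, in Section \ref{sec:phase}. Section \ref{sec:ext} lists what remains open.

\section{Statements of main results}\label{sec:results}
We work under the hypotheses of \cite{LTW}. For some $\sigma>\frac12$,
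\begin{gather}
\int_\T c(x,t)\,\dd x=\int_\T\rho_0(x)\,\dd x=:\cb,\tag{A1}\label{A1}\\
c\in W^{1,\infty}(\R_+;H^\sigma)\cap L^\infty(\R_+;H^{\sigma+1}),\tag{A2}\label{A2}\\
0<c_-\le c(x,t)\le c_+,\tag{A3}\label{A3}\\
k>0,\tag{A4}\label{A4}\\
0<\psi_-\le\psi(x)\le\psi_+.\tag{A5}\label{A5}
\end{gather}
In Theorem \ref{thm:large} we replace \eqref{A5} by the weaker assumption
\begin{equation}\tag{A5$'$}\label{A5p}
\psi\ge0,\qquad \psi\in L^1(\T),\qquad\psi\not\equiv0 .
\end{equation}
The protocol is always even. We write
\[
\pb=\int_\T\psi\,\dd x,\qquad \nb=\cb\pb,\qquad \nu_\pm=\cb\psi_\pm,\qquad\omega=\sqrt{k\cb}.
\]

\subsection{Reformulation of the system}
As in \cite{CCTT}, let $\nu=\psi*\rho$ and $G=\pa_xu+\nu$, so that $\pa_tG+\pa_x(Gu)=k(\rho-c)$. Any pair $(G_0,\rho_0)$ with mean $(\nb,\cb)$ determines $u_0$ up to a constant. Along the characteristics $X(t;x)$ of $u$, the variables $w=G/\rho$ and $s=1/\rho$ of \cite{BLT} satisfy
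\begin{equation}\tag{S}\label{S}
w'=k(1-cs),\qquad s'=w-\nu s .
\end{equation}
For \emph{constant} $c,\nu>0$, let $(W,S)(t)$ be the solution of \eqref{S} issued from $(w_0,s_0)$, and put
\[
m(w_0,s_0;c,\nu)=\inf_{t\ge0}S(t),\qquad M(w_0,s_0;c,\nu)=\sup_{t\ge0}|S(t)| .
\]
The function $S$ is a damped oscillation converging to $1/c$. Thus $m$ and $M$ are elementary to compute, and they are continuous. The set $\{m>0\}$ is the sharp subcritical region for linear damping \cite{BL}.

\subsection{Local well-posedness}
\begin{proposition}[{\cite[Theorem 2.1]{LTW}, \cite[Theorem 2.1]{BLT}}]\label{prop:LWP}
Assume \eqref{A1}--\eqref{A4} and \eqref{A5p}. Let $(\rho_0,u_0)\in H^\sigma\times H^{\sigma+1}$ with $\rho_0>0$. Then \eqref{eq:EPA} has a unique maximal solution in $C([0,T_*);H^\sigma\times H^{\sigma+1})$. If $T_*<\infty$, then
\[
\int_0^{T_*}\big(\|\rho\|_{L^\infty}+\|G\|_{L^\infty}\big)\,\dd t=\infty .
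\]
\end{proposition}
This is stated in \cite{LTW} under \eqref{A5}, and in \cite{BLT} for constant $c$ and integrable $\psi$. The estimates of \cite{LTW} cover \eqref{A5p} once $\|\psi*\rho\|_{L^\infty}$ is bounded by $\pb\|\rho\|_{L^\infty}$. They also invoke conservation of momentum, which fails for variable $c$. However, $|\pa_x\phi|\le\cb$ gives $|\frac{\dd}{\dd t}\int\rho u|\le k\cb^2$, which serves the same purpose.

We call the solution \emph{global} if $T_*=\infty$, and say that it \emph{blows up} otherwise. Under \eqref{A5} the coefficients of \eqref{S} are bounded, so $(w,s)$ is bounded on bounded time intervals. A positive lower bound on $s$ therefore implies that the solution is global. Conversely, $s>0$ on $[0,T_*)$.

\subsection{Global regularity versus finite time blowup}
We measure the data by the entropy $h^2$ and the background by $\delta$ and $\delta_2$, where
\begin{gather*}
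h^2=\int_\T\frac{(\rho_0-\cb)^2+\frac{\cb}{k}(G_0-\pb\rho_0)^2}{\cb\,\rho_0}\,\dd x,\\
\delta=\sup_{t\ge0}\frac{\|c-\cb\|_{L^\infty}}{\cb},\qquad
\delta_2=\sup_{t\ge0}\frac{\|c-\cb\|_{L^2}}{\cb}.
\end{gather*}
All three are dimensionless. Note that $h$ can be small while $(G_0,\rho_0)$ is far from the equilibrium $(\nb,\cb)$ on a small set.

Our first result sharpens the bound $\nu\in[\nu_-,\nu_+]$ on which \cite{LTW} rests. For $\beta\ge0$ let
\[
J(\beta)=\big\{\nu\in[\nu_-,\nu_+]:\ (\nu-\nb)^2\le\beta^2(\nu_+-\nu)(\nu-\nu_-)\big\}.
\]
This is a closed interval containing $\nb$, of length at most $\beta(\nu_+-\nu_-)$. If $\psi$ is not constant, it lies strictly inside $(\nu_-,\nu_+)$ for every finite $\beta$.

\begin{theorem}[Refined bounds]\label{thm:J}
Assume \eqref{A1}--\eqref{A5}. Let $\lambda=\min\{\nu_-/4,\ \omega^2/\nu_+\}$ and $\hat\delta=4\omega\delta/\lambda$. For $t<T_*$ and $x\in\T$, we have $\psi*\rho(x,t)\in J(\beta)$ with
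\[
\beta=(1+h)e^{\omega\delta t}-1,\qquad\text{and also with}\quad\beta=\frac{\sqrt2\,h+\hat\delta}{1-\hat\delta}\quad\text{if }\hat\delta<1 .
\]
\end{theorem}

The constructions of \cite{LTW} use $\psi$ only through the bounds on $\nu$. So when $\hat\delta<1$, they can be run with the endpoints of $J(\beta)$ in place of $\nu_\pm$, for data of any size.

\begin{theorem}[Constant background]\label{thm:const}
Assume \eqref{A1}--\eqref{A5} and $c\equiv\cb$. Put
\[
\gamma=\frac h2\Big(\sqrt{\psi_+/\psi_-}-1\Big),
\]
and let $m(x)$, $M(x)$ be the values of $m$, $M$ at $(w_0(x),s_0(x);\cb,\nb)$.
\begin{itemize}
\item[(i)] If $m(x)>\gamma M(x)$ for all $x$, the solution is global.
\item[(ii)] If $m(x_*)\le-\gamma M(x_*)$ for some $x_*$, the solution blows up.
\item[(iii)] The solution is global if, at every point of $\T$,
\begin{equation}\label{eq:disc}
(\rho_0-\cb)^2+\frac{\cb}{k}\,(G_0-\pb\rho_0)^2<\frac{4\rho_0^2}{4+\big(\sqrt{\psi_+/\psi_-}-1\big)^2}.
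\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
For constant $\psi$, parts (i) and (ii) give the sharp threshold. For every $\psi$, they converge to a sharp threshold as $h\to0$. Part (iii) is a pointwise subcritical region that exists for all values of the parameters. When $\psi_+=\psi_-\to0$, it becomes the sharp region of \cite{ELT}. When $\psi_+/\psi_-=9$, the right side of \eqref{eq:disc} is $\rho_0^2/2$, whereas for sufficiently weak alignment \cite{BLT,LTW} give no subcritical region.
\end{remark}

We turn to time-dependent backgrounds. If $\nb^2<4kc_\pm$, set
\[
\theta_\pm=\sqrt{kc_\pm-\nb^2/4},\qquad q_\pm=e^{-\pi\nb/(2\theta_\pm)};
\]
otherwise set $q_\pm=0$. Define
\begin{equation}\label{eq:Delta}
\Delta=\frac{1+q_+}{c_+}-\frac{q_+(1+q_-)}{c_-}.
\end{equation}
Apart from the case of equality, $\Delta>0$ is the closing condition of \cite{CKKT} for the damping rate $\nb$.

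Let $m_\flat(w_0,s_0)$ be the infimum of $s(t)$ over all $t\ge0$ and all solutions of \eqref{S} issued from $(w_0,s_0)$, with $\nu\equiv\nb$ and $c(t)\in[c_-,c_+]$ measurable. Let $\Sigma_\flat=\{m_\flat>0\}$. Invariant regions for this family of ODEs are described explicitly in \cite{CKKT}, but we will not need their form.

\begin{theorem}[Optimal admissible condition]\label{thm:time}
Assume \eqref{A1}--\eqref{A5} and $c_-<\cb<c_+$.
\begin{itemize}
\item[(i)] Let $\Delta>0$. Then $\Sigma_\flat$ contains a neighborhood of $(\pb,1/\cb)$. For each compact $\mathcal K\subset\Sigma_\flat$ there is $\eps>0$, depending only on $\mathcal K,k,\cb,c_\pm,\pb,\psi_\pm$, such that the solution is global whenever $(w_0,s_0)$ takes its values in $\mathcal K$ and $h+\delta_2\le\eps$.
\item[(ii)] Let $\psi$ be continuous, and let $(G_0,\rho_0)$ be a Lipschitz datum such that $m_\flat(w_0,s_0)<0$ at some point. For each $\eps>0$ there are a Lipschitz datum with the same distribution of values, and a smooth background satisfying \eqref{A1}--\eqref{A3} and $\delta_2\le\eps$, for which the solution blows up.
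\item[(iii)] If $\Delta<0$, then $m_\flat<0$ everywhere. Hence (ii) applies to every Lipschitz datum, including $(\rho_0,u_0)=(\cb,0)$.
\end{itemize}
\end{theorem}

\begin{remark}
Data with values near $(\pb,1/\cb)$ have small $h$. So if $\Delta>0$ and $\delta_2$ is small, there is a pointwise subcritical region, however large $\psi_+/\psi_-$ may be. If $\Delta<0$, there is none. The function $m_\flat$ is concave, so for $\Delta>0$ the set $\{m_\flat=0\}$ lies in $\pa\Sigma_\flat$. The two data in (ii) have the same $h$. Thus $\Sigma_\flat$ is the optimal region as $h+\delta_2\to0$.
\end{remark}

The blowup in (iii) is caused by oscillation of $c$ in time. Without such oscillation, the ratio $c_+/c_-$ is unrestricted. Define the energy
\[
E(t)=\frac12\int_\T\big(\rho u^2+k|\pa_x\phi|^2\big)\,\dd x .
\]

\begin{theorem}[Backgrounds of any amplitude]\label{thm:large}
Assume \eqref{A1}--\eqref{A4} and \eqref{A5p}. Given $R,\eta,\ell>0$, there is $\eps>0$, depending only on $k,c_\pm,\psi,R,\eta,\ell$, with the following property. Suppose that $|\pa_xc|\le R$, $|w_0|+s_0\le R$, $E(0)\le\eps^2$, and that either
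\begin{itemize}
\item[(a)] $c$ does not depend on $t$, or
\item[(b)] $|\pa_tc|\le\eps$, and $\|c(\cdot,t)-\cb\|_{L^2}\ge\ell$ for all $t$.
\end{itemize}
Let $m(x)=m\big(w_0(x),s_0(x);c(x,0),\psi*c(x,0)\big)$.
\begin{itemize}
\item[(i)] If $m(x)\ge\eta$ for all $x$, the solution is global and $(G,\rho)$ is uniformly bounded.
\item[(ii)] If $\psi$ is continuous and $m(x_*)\le-\eta$ for some $x_*$, the solution blows up.
\end{itemize}
\end{theorem}

\begin{remark}
The energy is a weak norm: it is small for localized or rapidly oscillating perturbations of $(G,\rho)=(\psi*c,c)$ of any fixed amplitude, if $u_0$ has mean zero. For such data the threshold is asymptotically $m(x)=0$. In particular, for every stationary $c$ and every $\psi$ as in \eqref{A5p}, all data close to $(c,0)$ in $L^\infty\times W^{1,\infty}$ are global. For constant $c$, Galilean invariance then shows that a neighborhood of $(\nb,\cb)$ in the $(G,\rho)$ plane is subcritical. This covers all weakly singular protocols, for which \cite{BLT} needs admissible conditions unless the alignment is strong.
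\end{remark}

Our last result shows that a gap cannot be avoided.

\begin{theorem}[No sharp pointwise threshold]\label{thm:nosharp}
Let $c\equiv\cb$ and $k>0$, and let $\psi$ be continuous, positive and nonconstant. There is no set $\widehat\Sigma\subset\R\times\R_+$ such that a smooth datum of mass $\cb$ gives a global solution if and only if $(G_0(x),\rho_0(x))\in\widehat\Sigma$ for all $x$.
\end{theorem}

\section{Construction of the entropy and energy functionals}\label{sec:entropy}
All computations in this section take place on $[0,T_*)$.

\subsection{A system of coupled oscillators}
Assume \eqref{A5}. Let $\dd\mu=\rho_0\,\dd x/\cb$, which is a probability measure. In this subsection and the next, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$. Define the following functions of the label $x$, evaluated along $X(t;x)$:
\[
a=\cb s-1,\qquad b=\frac{\cb}{\omega}(w-\pb),\qquad f=-\frac{c-\cb}{\cb}\,(1+a).
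\]
Then $\|a(0)\|^2+\|b(0)\|^2=h^2$. Let
\[
K_t(x,y)=\cb\,\psi\big(X(t;x)-X(t;y)\big),\qquad
L_tg(x)=\int K_t(x,y)\big(g(y)-g(x)\big)\,\dd\mu(y).
\]

\begin{lemma}\label{lem:osc}
The functions $a$ and $b$ have zero $\mu$-mean and satisfy
\begin{equation}\label{eq:osc}
a'=\omega b-\nu a+(\nb-\nu)=\omega b+L_ta,\qquad b'=-\omega a+\omega f .
\end{equation}
The operator $L_t$ is symmetric, and for $g$ of zero $\mu$-mean,
\begin{equation}\label{eq:Q}
\nu_-\|g\|^2\le-\langle L_tg,g\rangle\le\nu_+\|g\|^2 .
\end{equation}
Along every characteristic,
\begin{equation}\label{eq:var}
(\nu-\nb)^2\le(\nu_+-\nu)(\nu-\nu_-)\,\|a\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
The flow pushes $\mu$ forward to $\rho\,\dd x/\cb$, and hence pushes $(1+a)\mu$ forward to $\dd x$. Therefore
\[
\int a\,\dd\mu=0,\qquad\int b\,\dd\mu=\frac1\omega\int_\T(G-\pb\rho)\,\dd x=0,
\]
and
\[
\int K_t(x,y)\,\dd\mu(y)=\nu,\qquad\int K_t(x,y)\big(1+a(y)\big)\,\dd\mu(y)=\nb .
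\]
Subtracting the last two identities gives
\begin{equation}\label{eq:key}
\nb-\nu=\int K_t(x,y)\,a(y)\,\dd\mu(y).
\end{equation}
By \eqref{S}, $a'=\omega b+\nb-\nu(1+a)$ and $b'=\omega\big(1-\frac c\cb(1+a)\big)$. Together with \eqref{eq:key}, this is \eqref{eq:osc}.

Since $K_t$ is symmetric,
\[
-\langle L_tg,g\rangle=\frac12\iint K_t(x,y)\big(g(x)-g(y)\big)^2\,\dd\mu(x)\,\dd\mu(y).
\]
Now \eqref{eq:Q} follows from $\nu_-\le K_t\le\nu_+$.

As $a$ has mean zero, we may replace $K_t$ by $K_t-\nu$ in \eqref{eq:key}. Expanding $\int(\nu_+-K_t)(K_t-\nu_-)\,\dd\mu(y)\ge0$ gives the Bhatia-Davis bound \cite{BhD}
\[
\int(K_t-\nu)^2\,\dd\mu(y)\le(\nu_+-\nu)(\nu-\nu_-).
\]
The Cauchy-Schwarz inequality then yields \eqref{eq:var}.
\end{proof}

\subsection{Entropy estimates}
From \eqref{eq:osc} and \eqref{eq:Q} we obtain the entropy inequality
\begin{equation}\label{eq:entropy}
\frac12\frac{\dd}{\dd t}\big(\|a\|^2+\|b\|^2\big)\le-\nu_-\|a\|^2+\omega\|b\|\,\|f\| .
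\end{equation}
The forcing satisfies
\begin{equation}\label{eq:f}
\|f\|\le\delta(1+\|a\|),\qquad
\|f\|^2=\int_\T\Big(\frac{c-\cb}{\cb}\Big)^2\frac{\cb}{\rho}\,\dd x\le\delta_2^2\,\cb\,\sup_xs .
\end{equation}
Adding a cross term to the entropy gives a bound that is uniform in time.

\begin{lemma}\label{lem:hypo}
With $\lambda$ as in Theorem \ref{thm:J},
\[
\|a(t)\|\le\sqrt2\,h\,e^{-\lambda t/3}+\frac{4\omega}{\lambda}\sup_{[0,t]}\|f\| .
\]
\end{lemma}
\begin{proof}
Let $\kappa=\lambda/\omega$. Then $\kappa^2\le\frac{\nu_-}{4\omega}\cdot\frac{\omega}{\nu_+}\le\frac14$ and $\kappa^2\nu_+\le\lambda$. Put
\[
V=\|a\|^2+\|b\|^2-2\kappa\langle a,b\rangle=\|b-\kappa a\|^2+(1-\kappa^2)\|a\|^2 ,
\]
so that $\frac34\|a\|^2\le V\le\frac32(\|a\|^2+\|b\|^2)$. By \eqref{eq:osc},
\[
\tfrac12V'=\langle L_ta,a\rangle-\kappa\langle L_ta,b\rangle+\lambda\|a\|^2-\lambda\|b\|^2+\omega\langle b-\kappa a,f\rangle .
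\]
Since $-L_t$ is symmetric and nonnegative, the first two terms add up to at most
\[
\tfrac12\langle L_ta,a\rangle-\tfrac{\kappa^2}2\langle L_tb,b\rangle\le-2\lambda\|a\|^2+\tfrac\lambda2\|b\|^2 .
\]
Hence $\frac12V'\le-\frac\lambda3V+\omega\|f\|\sqrt V$, and so
\[
\sqrt{V(t)}\le\sqrt{3/2}\,h\,e^{-\lambda t/3}+\frac{3\omega}\lambda\sup_{[0,t]}\|f\| .
\]
Multiply by $2/\sqrt3$ to conclude.
\end{proof}

\subsection{Energy estimates}
Now assume only \eqref{A5p}. In this subsection $\|\cdot\|$ is the norm of $L^2(\dd x)$. Let $F=\pa_x\phi$ and $P=\int\rho u\,\dd x$. Let $r$ be the mean-zero primitive of $\pa_tc$, so that $|r|\le\|\pa_tc\|_{L^\infty}$. Then
\begin{equation}\label{eq:F}
\pa_xF=c-\rho,\qquad\int_\T F\,\dd x=0,\qquad|F|\le\cb,\qquad\pa_tF=\rho u-P+r .
\end{equation}
Using \eqref{eq:F} and the evenness of $\psi$, we find
\begin{equation}\label{eq:E}
\frac{\dd E}{\dd t}=-D+k\int_\T Fr\,\dd x,\qquad
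D=\frac12\iint\psi(x-y)\big(u(x)-u(y)\big)^2\rho(x)\rho(y)\,\dd x\,\dd y .
\end{equation}
The dissipation $D$ does not see the mean velocity. The next lemma shows that a nonconstant background damps it.

\begin{lemma}\label{lem:energy}
Assume $|\pa_xc|\le R$, $E(0)\le\eps^2\le1$, and (a) or (b) of Theorem \ref{thm:large}. Suppose that $B^{-1}\le\rho\le B$ and $E\le1$ on $[0,t_1)$. Then $E\le C\eps^2$ on $[0,t_1)$, where $C$ depends only on $k,c_\pm,\psi,R,\ell,B$.
\end{lemma}
\begin{proof}
In case (a), $E$ is nonincreasing. Consider case (b). Write $u=\bar u+v$ with $\bar u=\int u\,\dd x$. Then $E$ is comparable to $\bar u^2+\|v\|^2+\|F\|^2$, and in particular $|\bar u|\le C$.

For $n\ne0$ we have $\widehat\psi(n)<\pb$, and $\widehat\psi(n)\to0$ as $|n|\to\infty$. Therefore
\begin{equation}\label{eq:gap}
D\ge B^{-2}\sum_{n\ne0}\big(\pb-\widehat\psi(n)\big)|\widehat u(n)|^2\ge\alpha_0\|v\|^2
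\end{equation}
for some $\alpha_0>0$. The alignment force $\mathcal A=\psi*(\rho v)-v\,\psi*\rho$ satisfies $\|\mathcal A\|\le C\|v\|$.

Let $I_1=\int uF\,\dd x$, which equals $\int vF\,\dd x$. By \eqref{eq:F} and an integration by parts,
\begin{align*}
I_1'&=-k\|F\|^2+\int\mathcal AF+\frac12\int v(u+\bar u)(c-\rho)+\int v(\rho u+r)\\
&\le-k\|F\|^2+C\|v\|\big(\|F\|+\|v\|+|\bar u|+\eps\big).
\end{align*}
Next let $g=c-\cb$ and $I_2=P\int gF\,\dd x$. We have
\[
P=\cb\bar u+O(\|v\|),\qquad P'=-k\int\rho F=-k\int gF,\qquad\int g\rho=\|g\|^2+\int F\pa_xc .
\]
Hence
\[
\frac{\dd}{\dd t}\int gF=\int F\pa_tc+\int g(\rho u+r)=\bar u\|g\|^2+O\big(\|F\|+\|v\|+\eps\big).
\]
Since $\|g\|\ge\ell$, Young's inequality gives
\[
I_2'\ge\tfrac12\cb\,\ell^2\bar u^2-C\big(\|F\|^2+\|v\|^2+\eps^2\big).
\]
For a large constant $N$, the functional $I=NI_1-I_2$ therefore satisfies
\[
|I|\le CE,\qquad I'\le-\alpha_1\big(\|F\|^2+\bar u^2\big)+C\big(\|v\|^2+\eps^2\big)
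\]
with $\alpha_1>0$. Put $\mathcal E=E+\vartheta I$ with $\vartheta>0$ small. Then $E/2\le\mathcal E\le2E$. By \eqref{eq:E} and \eqref{eq:gap},
\[
\mathcal E'\le-\alpha_2\big(\|v\|^2+\|F\|^2+\bar u^2\big)+C\eps\|F\|+C\eps^2\le-\alpha_3\mathcal E+C\eps^2
\]
with $\alpha_2,\alpha_3>0$. The claim follows.
\end{proof}

\section{Proof of main results}\label{sec:proof}
For small $\eta>0$, fix a smooth even function $\chi_\eta$ on $\T$ such that
\[
\int_\T\chi_\eta\,\dd x=0,\qquad\chi_\eta(0)=1,\qquad-\eta\le\chi_\eta\le1,\qquad\chi_\eta\le0\ \text{ outside }(-\eta,\eta).
\]
Note that $\|\chi_\eta\|_{L^2}\to0$ as $\eta\to0$.

\subsection{Explicit thresholds}
\begin{proof}[Proof of Theorem \ref{thm:J}]
By \eqref{eq:var}, it suffices to show that $\|a(t)\|\le\beta$. By \eqref{eq:entropy} and \eqref{eq:f}, the quantity $H=(\|a\|^2+\|b\|^2)^{1/2}$ satisfies $H'\le\omega\delta(1+H)$. This gives the first value of $\beta$. By Lemma \ref{lem:hypo} and \eqref{eq:f}, the quantity $A=\sup_{[0,t]}\|a\|$ satisfies $A\le\sqrt2\,h+\hat\delta(1+A)$. This gives the second.
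\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
Here $f=0$, so \eqref{eq:entropy} gives $\int_0^{T_*}\|a\|^2\,\dd t\le h^2/(2\nu_-)$. Moreover,
\[
\frac{(\nu_+-\nu)(\nu-\nu_-)}{\nu}=\nu_++\nu_--\nu-\frac{\nu_+\nu_-}{\nu}\le\big(\sqrt{\nu_+}-\sqrt{\nu_-}\big)^2 .
\]
With \eqref{eq:var}, we conclude that along every characteristic
\begin{equation}\label{eq:budget}
\int_0^{T_*}\frac{(\nu-\nb)^2}{2\nu}\,\dd t\le\frac{(\sqrt{\nu_+}-\sqrt{\nu_-})^2h^2}{4\nu_-}=\gamma^2 .
\end{equation}

Let $(W,S)$ solve \eqref{S} with coefficients $(\cb,\nb)$ and the same initial value as $(w,s)$. The differences $d=s-S$ and $e=(w-W)/\omega$ vanish at $t=0$ and satisfy
\begin{equation}\label{eq:diff}
d'=\omega e-\nu d+(\nb-\nu)S,\qquad e'=-\omega d .
\end{equation}
Thus
\[
(d^2+e^2)'=-2\nu d^2+2d(\nb-\nu)S\le\frac{(\nu-\nb)^2}{2\nu}\,S^2 ,
\]
and \eqref{eq:budget} yields
\[
|s(t)-S(t)|\le\gamma M(x)\qquad\text{for }0\le t<T_* .
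\]
In case (i), it follows that $s\ge\min_x(m-\gamma M)>0$, so the solution is global. In case (ii), the infimum $m(x_*)\le0$ is attained at a finite time $t_1$, because $S\to1/\cb$. If $T_*>t_1$, then $s(t_1)\le0$, which is impossible.

For (iii), divide \eqref{eq:disc} by $\rho_0^2$. It says that $\varrho^2:=\max_x(a^2+b^2)|_{t=0}$ satisfies
\[
\varrho^2\Big(1+\tfrac14\big(\sqrt{\psi_+/\psi_-}-1\big)^2\Big)<1 .
\]
Since $h\le\varrho$, we get $\varrho^2+\gamma^2<1$. By \eqref{eq:osc},
\[
(a^2+b^2)'=-2\nu a^2+2a(\nb-\nu)\le\frac{(\nu-\nb)^2}{2\nu}.
\]
So $a^2\le\varrho^2+\gamma^2<1$ by \eqref{eq:budget}, and $s=(1+a)/\cb$ has a positive lower bound.
\end{proof}

\subsection{Time-dependent backgrounds}
With $p=(\nb-\nu)s$, system \eqref{S} reads
\begin{equation}\label{eq:Sp}
w'=k(1-c(t)s),\qquad s'=w-\nb s+p(t),\qquad c_-\le c(t)\le c_+ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:time}]
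\textbf{Part (i).} Choose $R$ so that the ball of radius $R$ about the origin contains $\mathcal K$ and a neighborhood of $(\pb,1/\cb)$. Let $T,C_0,p_0$ be given by Lemma \ref{lem:half}.

First take $p=0$ and the initial value $(\pb,1/\cb)$. Extend the solution to $[-T,0]$ by this constant value, with $c=\cb$ there. Lemma \ref{lem:half}, started at time $-T$, gives $s(t)\ge\Delta/2$ for $t\ge0$ as long as $s$ has stayed nonnegative. By continuity, this holds for all $t\ge0$. For nearby initial values, Gr\"onwall's inequality gives $s\ge\Delta/4$ on $[0,T]$, uniformly in $c(\cdot)$. The lemma then gives $s\ge\Delta/2$ afterwards. So $\Sigma_\flat$ contains a neighborhood of $(\pb,1/\cb)$.

For $p=0$, the infimum of $s(t)$ over $t\in[0,T]$ and over $c(\cdot)$ is a Lipschitz function of the initial value, and it is at least $m_\flat$. It therefore has a positive minimum $m_0$ on $\mathcal K$. Choose $p_1\in(0,p_0]$ so that every solution of \eqref{eq:Sp} issued from $\mathcal K$ satisfies $s\ge m_0/2$ on $[0,T]$ as long as $|p|\le p_1$.

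Now consider the solution of \eqref{eq:EPA}. By \eqref{eq:var},
\[
|p|\le\tfrac12(\nu_+-\nu_-)\,\|a\|\,s .
\]
For small $\eps$, we thus have $|p|<p_1$ at $t=0$. Let $[0,t_1)\subset[0,T_*)$ be the maximal interval on which $\sup_x|p|\le p_1$. On this interval, Lemma \ref{lem:half} and the choice of $p_1$ give
\begin{equation}\label{eq:sbounds}
\tfrac12\min\{m_0,\Delta\}\le s\le C_0 .
\end{equation}
By Lemma \ref{lem:hypo} and \eqref{eq:f},
\[
\|a\|\le\sqrt2\,h+\frac{4\omega}{\lambda}\,\delta_2\sqrt{\cb\,C_0}.
\]
Hence $|p|\le p_1/2$ on $[0,t_1)$ if $\eps$ is small. By continuity $t_1=T_*$, and \eqref{eq:sbounds} shows that $T_*=\infty$.

\medskip\noindent\textbf{Part (ii).} Suppose $m_\flat<0$ at $x_*$. There are a time $T$ and a coefficient $c_*(t)\in[c_-,c_+]$ such that the solution of \eqref{eq:Sp} with $p=0$, issued from $(w_0,s_0)(x_*)$, has $s(T)<0$. The solution depends continuously on $c_*\in L^1(0,T)$. So we may take $c_*$ smooth, and constant for large $t$. For $N\in\mathbb N$ define
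\[
(G_0^N,\rho_0^N)(x)=(G_0,\rho_0)\big(x_*+2\operatorname{dist}(Nx,\mathbb Z)\big),\qquad
c^N(x,t)=\cb+\big(c_*(t)-\cb\big)\chi_\eta(Nx).
\]
The tent map preserves Lebesgue measure, so the new datum has the same distribution of values as the old one. For small $\eta$, independent of $N$, the background $c^N$ satisfies \eqref{A1}--\eqref{A3} and $\delta_2\le\eps$. Let $u_0^N$ be the odd primitive of $G_0^N-\psi*\rho_0^N$.

By uniqueness, the solution is $1/N$-periodic, $\rho$ is even, and $u$ is odd. So $x=0$ is a characteristic, and $c^N(0,t)=c_*(t)$. Let $\psi_N=\frac1N\sum_{j=1}^N\psi(\cdot+j/N)$. Periodicity gives $\psi*\rho=\psi_N*\rho$, and therefore
\[
|\nu-\nb|\le\cb\,\|\psi_N-\pb\|_{L^\infty}\to0\qquad\text{as }N\to\infty .
\]
If $N$ is large and $T_*>T$, Gr\"onwall's inequality gives $s(T)<0$ at $x=0$. This is impossible, so $T_*\le T$.

\medskip\noindent\textbf{Part (iii)} is Lemma \ref{lem:res}.
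\end{proof}

\subsection{Backgrounds of any amplitude}
\begin{proof}[Proof of Theorem \ref{thm:large}]
We write $o(1)$ for quantities that tend to zero with $\eps$, at a rate depending only on the parameters listed in the theorem. Along a characteristic, put $\hat\nu(t)=\psi*c(X(t),t)$. The pair $(c,\hat\nu)$ stays in the rectangle $\mathcal Q=[c_-,c_+]\times[\pb c_-,\pb c_+]$, and
\begin{equation}\label{eq:slow}
|c'|+|\hat\nu'|\le(1+\pb)\big(\eps+R\|u\|_{L^\infty}\big).
\end{equation}
We use two further facts. First, for any smooth $\psi_1$,
\begin{equation}\label{eq:approx}
|\nu-\hat\nu|=|\psi*\pa_xF|\le\|(\psi-\psi_1)*(\rho-c)\|_{L^\infty}+\|\pa_x\psi_1\|_{L^2}\|F\|_{L^2}.
\end{equation}
Second, consider $u$ as a function of the mass coordinate $\int^x\rho$. Its derivative is $w-\nu s$, and its $L^2$ norm is at most $\sqrt{2E}$. So if $w-\nu s$ is bounded and $E=o(1)$, then $\|u\|_{L^\infty}=o(1)$.

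\medskip\noindent\textbf{Part (i).} Let $C_0\ge R$ and $\eta_1=\frac12\min\{\eta,1/c_+\}$ be as in Lemma \ref{lem:slow}. Let $[0,t_1)\subset[0,T_*)$ be the maximal interval on which
\begin{equation}\label{eq:boot}
s\ge\eta_1/2,\qquad|(w,s)|\le2C_0,\qquad E\le1 .
\end{equation}
These inequalities are strict at $t=0$. On $[0,t_1)$ the density is bounded above and below, and $\nu\le\pb\|\rho\|_{L^\infty}$. Lemma \ref{lem:energy} gives $E\le C\eps^2$, and hence $\|u\|_{L^\infty}=o(1)$.

The first term on the right of \eqref{eq:approx} is at most $C\|\psi-\psi_1\|_{L^1}$. Choosing $\psi_1$ first and then $\eps$, we obtain $\nu-\hat\nu=o(1)$. By \eqref{eq:slow}, Lemma \ref{lem:slow} applies for small $\eps$. It gives $s\ge\eta_1$ and $|(w,s)|\le C_0$. All the inequalities in \eqref{eq:boot} are thus improved, so $t_1=T_*$. Then $\rho$ and $G$ are bounded, and $T_*=\infty$.

\medskip\noindent\textbf{Part (ii).} Let $S$ be the constant-coefficient solution that defines $m(x_*)$. It converges to $1/c(x_*,0)$ at a rate that is uniform over $\mathcal Q$. So $S(t_1)\le-\eta$ for some $t_1\le T$, where $T$ depends only on the parameters.

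Suppose $T_*>T$. Since $\psi$ is bounded, $\nu$, $w$ and $s$ are bounded on $[0,T]$ in terms of the parameters. By \eqref{eq:F} and \eqref{eq:E}, $E\le\eps^2+k\cb\,\eps T$ there, so $\|u\|_{L^\infty}=o(1)$. The first term on the right of \eqref{eq:approx} is at most $2\cb\|\psi-\psi_1\|_{L^\infty}$. As $\psi$ is continuous, we again get $\nu-\hat\nu=o(1)$.

By \eqref{eq:slow}, the coefficients of \eqref{S} along $X(t;x_*)$ differ on $[0,T]$ by $o(1)$ from $\big(c(x_*,0),\psi*c(x_*,0)\big)$. Thus $s(t_1)\le-\eta+o(1)<0$, a contradiction.
\end{proof}

\subsection{Absence of a sharp pointwise threshold}
\begin{proof}[Proof of Theorem \ref{thm:nosharp}]
Let $\widehat\Sigma_0$ be the set of $(G,\rho)\in\R\times\R_+$ such that $m(G/\rho,1/\rho;\cb,\nb)>0$. It is open and contains $Z_0=(\nb,\cb)$. It is also convex, because $\rho S(t)$ is an affine function of $(G,\rho)$ for each $t$. Suppose that a set $\widehat\Sigma$ with the stated property exists.

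\medskip\noindent\textbf{Step 1: $\widehat\Sigma_0\subset\widehat\Sigma$.} Given $Z\in\widehat\Sigma_0$, take $(G_0,\rho_0)=Z_0+\chi_\eta\,(Z-Z_0)$. As $\eta\to0$, the values of this datum stay in a fixed compact subset of $\widehat\Sigma_0$, and $h\to0$. By Theorem \ref{thm:const}(i), the solution is global for small $\eta$. The datum equals $Z$ at $x=0$, so $Z\in\widehat\Sigma$.

\medskip\noindent\textbf{Step 2: a datum with values in $\widehat\Sigma_0$ that blows up.} Choose $n\ge1$ with $\widehat\psi(n)\ne0$, and let $B(x)=(\nb,\cb+\vartheta\cos2\pi nx)$. Here $\vartheta$ is small enough that $B$ takes its values in $\widehat\Sigma_0$, and its sign is such that $3\zeta:=\vartheta\widehat\psi(n)>0$. For a point $Z\in\widehat\Sigma_0$ to be chosen, let
\[
(G_0,\rho_0)=B+\chi_\eta\,\big(Z-B(0)\big),\qquad\int_\T u_0\,\dd x=0 .
\]
As $\eta\to0$, the values of this datum approach the union of $B(\T)$ and the segment $[B(0),Z]$. So for $\eta$ small, depending on $Z$, they lie in $\widehat\Sigma_0$. For such $\eta$ we may also assume that
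\[
\psi*\rho_0(0)\ge\nb+2\zeta,\qquad\|u_0\|_{L^\infty}\le\|G_0\|_{L^1}+\nb\le3\nb .
\]

Along characteristics, $|u'|\le k\cb+2\nu_+\|u\|_{L^\infty}$. So $u$ is bounded for $t\le1$, independently of $Z$ and $\eta$. On the characteristic issued from $0$,
\[
\nu(t)=\int_\T\psi\big(X(t;0)-X(t;y)\big)\rho_0(y)\,\dd y .
\]
By the uniform continuity of $\psi$, there is $\tau>0$, independent of $Z$ and $\eta$, such that $\nu(t)\ge\nb+\zeta$ on $[0,\tau]\cap[0,T_*)$.

Decreasing $\tau$, we can ensure two more properties.
\begin{itemize}
\item Let $\Phi(t,t')$ be the $(d,d)$ entry of the fundamental matrix of the homogeneous part of \eqref{eq:diff}. Then $\Phi\ge\frac12$ for $0\le t'\le t\le\tau$, for every coefficient $\nu(\cdot)$ with values in $[\nu_-,\nu_+]$.
\item Let $(W_*,S_*)$ solve \eqref{S} with coefficients $(\cb,\nb)$ and $(W_*,S_*)(\tau)=(0,0)$. Then $S_*>0$ on $[0,\tau)$. This holds for small $\tau$ because $S_*'(\tau)=0$ and $S_*''(\tau)=k$.
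\end{itemize}
The quantity $(S_*')^2+k\cb(S_*-1/\cb)^2$ is nonincreasing, and it equals $k/\cb$ at time $\tau$. Hence $S_*\ge0$ for all $t\ge0$.

For $\xi\in(0,1)$, let $Z$ correspond to
\[
(w_0,s_0)=(1-\xi)(W_*,S_*)(0)+\xi\,(\pb,1/\cb).
\]
Then $S=(1-\xi)S_*+\xi/\cb$, so $Z\in\widehat\Sigma_0$. If $T_*>\tau$, Duhamel's formula for \eqref{eq:diff} gives
\[
s(\tau)=S(\tau)-\int_0^\tau\Phi(\tau,t)\big(\nu(t)-\nb\big)S(t)\,\dd t\le\frac\xi\cb-\frac{\zeta(1-\xi)}2\int_0^\tau S_*\,\dd t .
\]
The right side is negative for small $\xi$. Fix such a $\xi$, and then a small $\eta$. The solution blows up, although by Step 1 the datum takes all its values in $\widehat\Sigma$. This is a contradiction.
\end{proof}

\section{Auxiliary phase plane analysis}\label{sec:phase}
For constants $c,\nu>0$, let
\[
A(c,\nu)=\begin{bmatrix}0&-kc\\1&-\nu\end{bmatrix},\qquad Y_e(c,\nu)=\Big(\frac\nu c,\frac1c\Big).
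\]
These are the matrix and the equilibrium of \eqref{S}. The eigenvalues of $A(c,\nu)$ have negative real part.

\subsection{Half-period estimates}
Put $A_\pm=A(c_\pm,\nb)$, and let $g_\pm(t)$ be the lower left entry of $e^{tA_\pm}$. It solves $g''+\nb g'+kc_\pm g=0$ with $g(0)=0$ and $g'(0)=1$. If $q_\pm=0$, then $g_\pm\ge0$ on $[0,\infty)$. If $q_\pm>0$, then with $T_\pm=\pi/\theta_\pm$ we have
\begin{equation}\label{eq:half}
g_\pm\ge0\ \text{ on }[0,T_\pm],\qquad e^{T_\pm A_\pm}=-q_\pm\,\mathrm{Id}.
\end{equation}

\begin{lemma}\label{lem:half}
Let $\Delta>0$ and $R>0$. There are $T,C_0,p_0>0$ with the following property. Suppose $(w,s)$ solves \eqref{eq:Sp} on $[0,t_1)$, with $|(w,s)(0)|\le R$, $s\ge0$ and $|p|\le p_0$. Then $s\le C_0$ on $[0,t_1)$, and $s\ge\Delta/2$ on $[T,t_1)$.
\end{lemma}
\begin{proof}
The vectors $Y_\pm=(w,s)-Y_e(c_\pm,\nb)$ satisfy
\[
Y_\pm'=A_\pm Y_\pm+\big(k(c_\pm-c)s,\ p\big).
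\]
If $q_\pm>0$ and $t\ge T_\pm$, Duhamel's formula on $[t-T_\pm,t]$ and \eqref{eq:half} give
\[
s(t)=\frac{1+q_\pm}{c_\pm}-q_\pm s(t-T_\pm)+k\int_0^{T_\pm}g_\pm(\tau)\,\big[(c_\pm-c)s\big](t-\tau)\,\dd\tau+O(p_0).
\]
If $q_\pm=0$, Duhamel's formula on $[0,t]$ gives, for some $\alpha>0$,
\[
s(t)=\frac1{c_\pm}+k\int_0^tg_\pm(\tau)\,\big[(c_\pm-c)s\big](t-\tau)\,\dd\tau+O\big(p_0+e^{-\alpha t}\big).
\]
In both cases the integral is nonnegative for the sign $+$ and nonpositive for the sign $-$.

Take $T_1$ large and $p_0$ small, so that these formulas hold for $t\ge T_1$ with errors at most $\Delta/4$. Since $s\ge0$, the sign $-$ gives
\[
s(t)\le\frac{1+q_-}{c_-}+\frac\Delta4\qquad\text{for }t\ge T_1 .
\]
Together with Gr\"onwall's inequality on $[0,T_1]$, this yields $C_0$. For $t\ge T:=2T_1$, the sign $+$ now gives
\[
s(t)\ge\frac{1+q_+}{c_+}-q_+\Big(\frac{1+q_-}{c_-}+\frac\Delta4\Big)-\frac\Delta4\ge\frac\Delta2 .\qedhere
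\]
\end{proof}

\subsection{Resonance}
\begin{lemma}\label{lem:res}
If $\Delta<0$, then $m_\flat<0$ everywhere.
\end{lemma}
\begin{proof}
By \eqref{eq:Delta}, $q_+>0$. Take $p=0$ in \eqref{eq:Sp}, and call a state with $s'=0$ and $s=z$ a rest state at level $z$. Suppose $q_\pm>0$. By \eqref{eq:half}, holding $c=c_\pm$ for a time $T_\pm$ takes the rest state at level $z$ to the rest state at level
\[
\frac{1+q_\pm}{c_\pm}-q_\pm z .
\]
Start from rest at level $1/c_-$. If $q_-=0$, one step with $c_+$ reaches the level $\Delta<0$. If $q_->0$, a step with $c_-$ followed by a step with $c_+$ acts as $z\mapsto\Delta+q_+q_-z$. The iterates of this map converge to $\Delta/(1-q_+q_-)<0$.

In either case $s$ becomes negative in finite time, and the same holds for nearby starting states. Every solution can be brought arbitrarily close to rest at level $1/c_-$ by holding $c=c_-$ long enough.
\end{proof}

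\subsection{Slowly varying coefficients}
The last lemma is a form of the classical frozen coefficient argument \cite{Des}.

\begin{lemma}\label{lem:slow}
Let $\mathcal Q=[c_-,c_+]\times[\pb c_-,\pb c_+]$ and $R,\eta>0$. There are $C_0\ge R$ and $\epsilon_0>0$ with the following property. Let $(w,s)$ solve \eqref{S} on $[0,t_1)$, and let $(c,\hat\nu)(t)\in\mathcal Q$ be Lipschitz. Suppose that
\[
|c'|+|\hat\nu'|+|\nu-\hat\nu|\le\epsilon_0,\qquad|(w_0,s_0)|\le R,\qquad m\big(w_0,s_0;c(0),\hat\nu(0)\big)\ge\eta .
\]
Then $|(w,s)|\le C_0$ and $s\ge\eta_1:=\frac12\min\{\eta,1/c_+\}$ on $[0,t_1)$.
\end{lemma}
\begin{proof}
The vector $Y=(w,s)-Y_e(c,\hat\nu)$ satisfies $Y'=A(c,\hat\nu)Y+O\big(\epsilon_0(1+|Y|)\big)$. The solution $\Pi(c,\hat\nu)$ of $A^\top\Pi+\Pi A=-\mathrm{Id}$ is smooth and positive definite on $\mathcal Q$. Therefore
\[
(Y\cdot\Pi Y)'\le-|Y|^2+C\epsilon_0\big(|Y|+|Y|^2\big).
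\]
For small $\epsilon_0$ it follows that $|Y(t)|\le Ce^{-\alpha t}+C\epsilon_0$, with $C,\alpha>0$ independent of $\epsilon_0$ and $t_1$. This gives $C_0$.

Fix $T$ with $Ce^{-\alpha T}\le1/(4c_+)$. For small $\epsilon_0$ we then have $s\ge1/(2c_+)$ for $t\ge T$. On $[0,T]$, the coefficients differ from $(c(0),\hat\nu(0))$ by at most $(1+T)\epsilon_0$. Gr\"onwall's inequality gives $s\ge\eta-C_T\epsilon_0$ there, and this is at least $\eta/2$ for small $\epsilon_0$.
\end{proof}

\section{Extensions}\label{sec:ext}
We close with two questions that this paper does not settle.

\subsection{Communication protocol}
The region \eqref{eq:disc} shrinks as $\psi_+/\psi_-\to\infty$, and the number $\eps$ in Theorem \ref{thm:large} depends on $\psi$. For constant $c$, we do not know whether \eqref{eq:disc} remains sufficient with right side $\kappa_0\rho_0^2$ for some absolute constant $\kappa_0>0$, even for radially decreasing protocols.

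\subsection{Background states}
Theorem \ref{thm:time} leaves out the case $\Delta=0$. For continuous $\psi$, the condition $\Delta\ge0$ is necessary for a subcritical region valid for all backgrounds obeying \eqref{A1}--\eqref{A3}. We have proved that $\Delta>0$ is sufficient only for small $\delta_2$. For backgrounds that are both fast in time and far from constant in mean square, the optimal condition remains unknown.

\end{document}
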